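# Sharp smoothness thresholds for inference on the slope in functional linear regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the functional linear model $Y=SX+\varepsilon$ we study inference on the squared Hilbert–Schmidt distance $\|S-S_0\|^2$ from a benchmark $S_0$. Suppose that the covariance operator $\Gamma$ of $X$ has eigenvalues $O(j^{-\gamma})$ and that $S-S_0=R\Gamma^\beta$ with $R$ Hilbert–Schmidt. Kutta, Dierickx and Dette proved a weak invariance principle at rate $\sqrt N$ for $\beta>1+1/\gamma$, assuming separated eigenvalues and $\phi$-mixing. We determine the critical smoothness. If the errors have $p\ge4$ moments, it equals
$$\beta^*=\frac12+\frac1\gamma\max\Big\{\frac14,\frac2p\Big\}.$$
Above $\beta^*$, a data-driven estimator satisfies the invariance principle for $\rho$-mixing time series, with no condition on eigengaps. Below $\beta^*$, no estimator is $\sqrt N$-consistent, even pointwise in $S$. Under a standard kurtosis condition we also find the minimax rate for every $\beta>0$. For the prediction error we obtain an invariance principle without any smoothness assumption.

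## 1 Introduction

Many data sets consist of curves recorded one after another in time. A basic tool for relating two such series is the functional linear model
$$Y_n=SX_n+\varepsilon_n,\qquad n=1,\dots,N,\tag{1.1}$$
whose slope $S$ is an operator between Hilbert spaces. To recover $S$ one has to invert the compact covariance operator $\Gamma$ of the regressors, and the optimal rates are slower than $N^{-1/2}$ (Hall and Horowitz, 2007). To decide whether a benchmark $S_0$ is adequate, however, one only needs the number $Q=\|S-S_0\|^2$.

Kutta, Dierickx and Dette (2022), cited as KDD below, showed that $Q$ can be estimated at the parametric rate. Their main result (Theorem 3.5) is an invariance principle for a spectral cut-off statistic, from which they derive pivotal tests. It requires $\beta>1+1/\gamma$, lower bounds on all eigengaps, and $\phi$-mixing. Dette and Tang (2024) developed pivotal tests from a reproducing kernel estimator. They use a different smoothness scale and errors independent of the regressors, and their normalization is slower than $\sqrt N$.

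Optimal rates for quadratic functionals are known in other inverse problems. Butucea and Meziani (2011) treat sequence models with a known operator, and Kroll (2019) allows noisy eigenvalues in a known basis. Breunig and Chen (2021) treat instrumental regression with independent data, a given sieve basis and bounded conditional variances. In our parametrization, these works locate the transition to the parametric rate at $\beta=\frac12+\frac1{4\gamma}$. They do not cover (1.1), where the eigenbasis is unknown, the data are dependent and the errors are only uncorrelated with the regressors.

This paper contains the following results.

1. The invariance principle holds for every $\beta>\beta^*$, under weaker assumptions than in KDD. The tuning uses neither $\beta$ nor $\gamma$ (Theorem 3.3).
2. The statistic of KDD itself needs only half of the smoothness assumed there, and no eigengaps (Theorem 3.4).
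3. The threshold $\beta^*$ is sharp for all $\gamma>1$ and $p\ge4$ (Theorem 4.1). For $p<8$ it exceeds the value suggested by sequence models.
4. If the kurtosis of $X$ is bounded in all directions, the minimax rate is $\max\{N^{-1/2},N^{-4\gamma\beta/(4\gamma\beta+2\gamma+1)}\}$ for all $\beta>0$ (Theorem 4.3).
5. The prediction error needs neither smoothness nor a decay rate for the eigenvalues (Theorem 5.1).

Several of our tools are borrowed. Sample splitting for quadratic functionals goes back to Bickel and Ritov (1988), and the use of separate samples for different nuisance estimates follows Newey and Robins (2018). We analyse ridge estimators through the effective dimension, as do Caponnetto and De Vito (2007). The Gaussian mixture in the lower bounds is of the type used by Ingster, Tsybakov and Verzelen (2010). Impossibility results at a fixed parameter appear in Ritov and Bickel (1990).

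Section 2 defines the estimator and Section 3 presents the invariance principles. Section 4 treats optimality and Section 5 the prediction error. The proofs are in the Appendix.

## 2 Estimation of the slope parameter

### 2.1 Operators on Hilbert spaces

Let $H_1,H_2$ be real separable Hilbert spaces with $\dim H_1=\infty$. For operators, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denote the Hilbert–Schmidt norm and inner product, $\|\cdot\|_{\mathcal L}$ the operator norm, and $\preceq$ the Loewner order. We set $(g\otimes f)h=\langle f,h\rangle g$. The average over a finite index set $B$ is written $\operatorname{av}_B$.

### 2.2 The model and a cross-product estimator

In (1.1) let $X_n\in H_1$ and $\varepsilon_n\in H_2$, and let $S,S_0$ be Hilbert–Schmidt. Write
$$\Gamma=\mathbb E\,X_1\otimes X_1=\sum_j\lambda_j\,e_j\otimes e_j,\qquad\lambda_1\ge\lambda_2\ge\dots>0,$$
where $\{e_j\}$ is an orthonormal basis. Put $D=S-S_0$. For an index set $B$ and $\mu>0$ define
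$$\hat\Gamma_B=\operatorname{av}_BX_i\otimes X_i,\qquad \hat C_B=\operatorname{av}_B(Y_i-S_0X_i)\otimes X_i,$$
$$\hat G_B=\hat\Gamma_B+\mu I,\qquad \hat D_B=\hat C_B\hat G_B^{-1}.$$

Let $m=\lceil N^{1/3}\rceil$ and $n=\lfloor(N-m)/2\rfloor$. Fix $\xi_0\in(0,1)$. For $\xi\in[\xi_0,1]$ consider the two blocks
$$B_1[\xi]=\{1,\dots,\lfloor\xi n\rfloor\},\qquad B_2[\xi]=N-n+B_1[\xi].$$
Our sequential estimator of $Q$ is
$$\hat Q_N[\xi]=2\hat q_\mu[\xi]-\hat q_{2\mu}[\xi],\qquad\text{where}\quad\hat q_\mu[\xi]=\big\langle\hat D_{B_1[\xi]},\hat D_{B_2[\xi]}\big\rangle .\tag{2.1}$$
The cross product avoids the bias that comes from squaring the noise. Combining $\mu$ and $2\mu$ cancels the leading regularization bias.

We measure the amount of regularization by the effective dimension and its empirical version,
$$d_\mu=1+\operatorname{tr}\Gamma(\Gamma+\mu I)^{-1},\qquad\hat d_\mu=1+\operatorname{tr}\hat\Gamma(\hat\Gamma+\mu I)^{-1},$$
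where $\hat\Gamma$ is computed from the full sample.

## 3 Statistical inference for the location of $S$

### 3.1 Assumptions

Let $\rho(h)$ be the maximal correlation between $\sigma\{(X_i,\varepsilon_i):i\le0\}$ and $\sigma\{(X_i,\varepsilon_i):i\ge h\}$.

**Assumption 3.1.**

1. *Smoothness:* $D=R\Gamma^\beta$ for some $\beta>0$ and some Hilbert–Schmidt operator $R$.
2. *Moments:* $\mathbb E\|\varepsilon_1\|^p<\infty$ for some $p\ge4$.
3. *Dependence:* $\{(X_i,\varepsilon_i)\}_{i\in\mathbb Z}$ is centered and strictly stationary, and $\sum_{h\ge1}\rho(h)<\infty$.
4. *Coefficients:* $\mathbb E\langle X_1,e_j\rangle^4\le K\lambda_j^2$ for all $j$.
5. *Weak exogeneity:* $\mathbb E\,\varepsilon_1\otimes X_1=0$.
6. *Eigenvalues:* $\lambda_j\le Kj^{-\gamma}$ for some $\gamma>1$ and all $j$.

We set
$$\theta=\max\Big\{\frac12,\frac4p\Big\},\qquad\beta^*=\frac12+\frac{\theta}{2\gamma}.$$

**Remark 3.2.** These conditions all follow from Assumption 3.1 of KDD.

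- For (3), use $\rho(h)\le2\sqrt{\phi(h)}$ (see Bradley, 2005). Unlike $\phi$-mixing, (3) admits Gaussian autoregressions such as $X_i=0.6X_{i-1}+\text{noise}$.
- The eigengap condition of KDD implies $\lambda_j\ge cj^{-\gamma}$, which forces $\gamma>1$. Here the eigenvalues may be repeated.

### 3.2 Main results

If $\beta>\beta^*$, the series
$$\psi_i=\sum_j\lambda_j^{-1}\langle X_i,e_j\rangle\langle\varepsilon_i,De_j\rangle$$
converges in $L^2$ (Lemma B.4). Define the long-run variance $\tau^2=4\sum_{h\in\mathbb Z}\mathbb E\,\psi_0\psi_h$ and the data-driven parameter
$$\hat\mu=\min\big\{\mu\in\{2^l:l\in\mathbb Z\}:\ \hat d_\mu^{\,\theta}\le\mu\sqrt N/(\log N)^3\big\}.\tag{3.1}$$
The smoothness classes are nested and $\beta^*<1$. Hence the restriction $\beta<1$ in the next theorem costs no generality.

**Theorem 3.3.** *Let Assumption 3.1 hold with $\beta^*<\beta<1$. In (2.1), take either $\mu=\hat\mu$ or a deterministic sequence with*
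$$\sqrt N\mu^{2\beta}=O(1),\qquad\delta_N:=\frac{d_\mu^{\theta}(\log N)^2}{\mu\sqrt N}\to0,\tag{3.2}$$
*for example $\mu=N^{-1/(4\beta)}$. Then*
$$\hat Q_N[1]-Q=\frac2N\sum_{i=1}^N\psi_i+o_{\mathbb P}(N^{-1/2}),\tag{3.3}$$
*and, with a standard Brownian motion $\mathbb B$,*
$$\big\{\sqrt N\,\xi\,(\hat Q_N[\xi]-Q)\big\}_{\xi\in[\xi_0,1]}\xrightarrow{d}\{\tau\mathbb B(\xi)\}_{\xi\in[\xi_0,1]}.\tag{3.4}$$

The threshold arises from two competing errors. The bias has order $\mu^{2\beta}$. The product of the two noise terms has order $d_\mu^\theta/(N\mu)$, which is at most of order $\mu^{-2\beta^*}/N$. Both can be made negligible compared with $N^{-1/2}$ when $\beta>\beta^*$.

We next return to the statistic of KDD. For $B=\{1,\dots,\lfloor\xi N\rfloor\}$, let $\hat\Pi_k[\xi]$ be the projection on $k$ leading eigenvectors of $\hat\Gamma_B$. Let $\hat\Gamma_k^\dagger[\xi]$ be the inverse of $\hat\Gamma_B$ on their span, extended by zero, and put $\hat S_N[\xi]=\operatorname{av}_B(Y_i\otimes X_i)\hat\Gamma_k^\dagger[\xi]$. Let $\Pi_k$ be the projection on $e_1,\dots,e_k$.

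**Theorem 3.4.** *Let Assumption 3.1 hold with $p=4$, and let $\lambda_j\ge j^{-\gamma}/K$ for all $j$. Suppose that*
$$k^{\gamma+1}/\sqrt N\to0,\qquad k^{2\gamma\beta}/\sqrt N\to\infty .\tag{3.5}$$
*Then (3.4) holds with $\hat Q_N[\xi]$ replaced by $\|\hat S_N[\xi]-S_0\hat\Pi_k[\xi]\|^2$. The centering $Q$ may be replaced by $\|D\Pi_k\|^2$.*

**Remark 3.5.**

(a) KDD require $k^{\gamma+1+\delta}/\sqrt N\to0$ and $k^{\gamma\beta}/\sqrt N\to\infty$. Theorem 3.4 therefore contains their Theorem 3.5. Condition (3.5) can be met as soon as $\beta>\frac12(1+1/\gamma)$.

(b) The variance formula of KDD has additional terms that involve a linear map $L$ (their Appendix A). For symmetric $F$, the coefficient of $e_q\otimes e_i$ in $L(F)$ is
$$\lambda_i^\beta\lambda_q^\beta\langle Fe_i,e_q\rangle\{(\lambda_i-\lambda_q)^{-1}+(\lambda_q-\lambda_i)^{-1}\}=0 .$$
So their variance equals $\tau^2$, and splitting the sample loses no asymptotic precision.

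(c) The value of $p$ enters the proof of Theorem 3.3 only through Lemma B.3. If $\mathbb E[\|\varepsilon_1\|^2X_1\otimes X_1]\preceq K\Gamma$, that lemma holds with $\theta=1/2$ already for $p=4$. This covers errors that are independent of the regressors.

### 3.3 A pivotal test statistic

Consider $H_0:Q\le\Delta$ against $H_1:Q>\Delta$. We use the self-normalization of Dette, Kokot and Volgushev (2020), as KDD do. For a probability measure $\nu$ on $[\xi_0,1]$ that is not concentrated at $1$, let
$$\hat V_N^2=\int\xi^4(\hat Q_N[\xi]-\hat Q_N[1])^2\,d\nu(\xi),\qquad W=\frac{\mathbb B(1)}{\{\int\xi^2(\mathbb B(\xi)-\xi\mathbb B(1))^2d\nu(\xi)\}^{1/2}}.$$
Let $c_{1-\alpha}$ be the $(1-\alpha)$-quantile of $W$. The continuous mapping theorem and (3.4) give the following.

**Corollary 3.6.** *Under the assumptions of Theorem 3.3, if $\tau>0$, then $(\hat Q_N[1]-Q)/\hat V_N\xrightarrow{d}W$. The probability that $\hat Q_N[1]>\Delta+c_{1-\alpha}\hat V_N$ tends to $0$, $\alpha$ or $1$ according as $Q<\Delta$, $Q=\Delta$ or $Q>\Delta$.*

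## 4 Optimality

### 4.1 The threshold cannot be lowered

Theorem 3.3 concerns a fixed slope. We therefore prove a converse for a fixed slope, which is stronger than a minimax statement.

**Theorem 4.1.** *Let $\gamma>1$, $p\ge4$ and $S_0=0$.*

*(a) Let $0<\beta<\beta^*$. There is a law of i.i.d. pairs $(X_i,\varepsilon_i)$ which satisfies Assumption 3.1(2)–(6), has $\lambda_j=j^{-\gamma}$, $\mathbb E[\varepsilon_1|X_1]=0$ and finite moments of some order above four, and has the following property. For every sequence of estimators $\tilde Q_N$ there is an $S=R\Gamma^\beta$, with $R$ Hilbert–Schmidt and independent of $N$, for which $\sqrt N(\tilde Q_N-Q)$ is not tight.*

*(b) Let $p\ge8$ and $\beta=\beta^*$. There is a Gaussian law with $\lambda_j=j^{-\gamma}$ under which no sequence of estimators satisfies (3.3) for all such $S$.*

This settles the question under the assumptions of KDD, who require $4+\kappa$ moments for an unspecified $\kappa>0$.

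**Corollary 4.2.** *Fix $\gamma>1$ and $\beta>0$. An estimator that is $\sqrt N$-consistent in every model satisfying Assumption 3.1(1)–(6) of KDD exists if and only if $\beta\ge\frac12+\frac1{2\gamma}$. In that case it can be chosen to satisfy (3.4).*

*Proof.* Necessity is Theorem 4.1(a) with $p=4$. For sufficiency put $\beta_0=\frac12+\frac1{2\gamma}$ and $\mu=N^{-1/(4\beta_0)}$. Every $p>4$ gives $\beta^*<\beta_0<1$, so Theorem 3.3 applies with $\beta_0$ in place of $\beta$. ∎

### 4.2 The minimax rate

We now strengthen Assumption 3.1(4) to a condition used, for example, by Cai and Yuan (2012) and Dette and Tang (2024):
$$\mathbb E\langle X_1,x\rangle^4\le K\langle\Gamma x,x\rangle^2\qquad\text{for all }x\in H_1.\tag{4.1}$$
Fix $K\ge3$. Let $\mathcal P$ be the class of models that satisfy (4.1) and Assumption 3.1 with $p=4$, and for which $\|R\|$, $\mathbb E\|\varepsilon_1\|^4$ and $\sum_h\rho(h)$ are at most $K$.

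Put $\ell=\lfloor N/7\rfloor$. Use the subscript $j=1,\dots,4$ for quantities computed from the block $\{(2j-2)\ell+1,\dots,(2j-1)\ell\}$, and define
$$\check q_\mu=\big\langle\hat D_1,\ \hat D_2+(\hat C_4-\hat D_2\hat G_4)\hat G_3^{-1}\big\rangle,\qquad\check Q_N=2\check q_\mu-\check q_{2\mu}.$$
We take $\mu=N^{-2\gamma/(4\gamma\beta+2\gamma+1)}$, where $\beta$ is replaced by $1$ if $\beta>1$.

**Theorem 4.3.** *Let $\beta>0$, $\gamma>1$ and $r_N=\max\{N^{-1/2},N^{-4\gamma\beta/(4\gamma\beta+2\gamma+1)}\}$. Then*
$$\lim_{t\to\infty}\limsup_{N\to\infty}\sup_{\mathcal P}\mathbb P(|\check Q_N-Q|>t\,r_N)=0 .$$
*Moreover, for some $c>0$,*
$$\liminf_{N\to\infty}\inf_{\tilde Q_N}\sup_{\mathcal P}\mathbb P(|\tilde Q_N-Q|\ge c\,r_N)\ge\tfrac14 .$$

By Theorem 4.1(a) with $p=4$, this rate is in general unattainable without (4.1). Two questions are not settled here: the exact rate below $\beta^*$ when (4.1) fails, and the boundary case $\beta=\beta^*$ for $p<8$.

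## 5 Statistical inference for the prediction error

Let $Q^{\rm pred}=\mathbb E\|SX_1-S_0X_1\|^2$. The invariance principle of KDD for this quantity (their Theorem 4.2) requires $\beta>1/2+1/\gamma$ and eigengaps. Neither is necessary. For $B=\{1,\dots,\lfloor\xi N\rfloor\}$ define
$$\hat q^{\rm pred}_\mu[\xi]=\langle\hat D_B,\hat C_B\rangle,\qquad\hat Q_N^{\rm pred}[\xi]=2\hat q^{\rm pred}_\mu[\xi]-\hat q^{\rm pred}_{2\mu}[\xi],\qquad\mu=N^{-1/2}.$$

**Theorem 5.1.** *Suppose that $\mathbb E\|X_1\|^4+\mathbb E\|\varepsilon_1\|^4<\infty$ and that Assumption 3.1(3) and (5) hold. Then, for all Hilbert–Schmidt $S$ and $S_0$,*
$$\big\{\sqrt N\,\xi\,(\hat Q_N^{\rm pred}[\xi]-Q^{\rm pred})\big\}_{\xi\in[\xi_0,1]}\xrightarrow{d}\{\tau_{\rm pred}\mathbb B(\xi)\}_{\xi\in[\xi_0,1]},$$
*where $\tau_{\rm pred}^2$ is the long-run variance of $\|DX_i\|^2+2\langle\varepsilon_i,DX_i\rangle$.*

## A Proofs and technical details

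We write $a\lesssim b$ if $a\le Cb$ with $C$ independent of $N$ and $\mu$. Throughout, $\mu$ is bounded, and variables without an index are generic copies. The auxiliary lemmas are proved in Appendix B.

Put $d=d_\mu$ and
$$G=\Gamma+\mu I,\quad Z_i=G^{-1/2}X_i,\quad D_\mu=D\Gamma G^{-1},\quad q_\mu=\|D_\mu\|^2,$$
$$w_0=DG^{-1/2},\quad w=D_\mu G^{-1/2},\quad \eta_i=Y_i-S_0X_i-D_\mu X_i=\varepsilon_i+\mu w_0Z_i .$$
For a block $B$ define
$$v_B=\operatorname{av}_B\varepsilon_i\otimes Z_i,\qquad u_B=\operatorname{av}_B(\eta_i\otimes Z_i-\mathbb E\,\eta\otimes Z),$$
$$F_B=\operatorname{av}_B(Z_i\otimes Z_i-\mathbb E\,Z\otimes Z),\qquad A_B=I+F_B=G^{-1/2}\hat G_BG^{-1/2}.$$
Since $\mathbb E\,\eta\otimes X=\mu D_\mu$, we have the exact identities
$$\hat C_B-D_\mu\hat G_B=u_BG^{1/2},\qquad\hat D_B-D_\mu=u_BA_B^{-1}G^{-1/2}.\tag{A.1}$$

Assumption 3.1 gives $\mathbb E\|X\|^4<\infty$ and, by Minkowski's inequality in $\|Z\|^2=\sum_j\langle X,e_j\rangle^2/(\lambda_j+\mu)$, the second of the following bounds. The others are immediate:
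$$d\lesssim\mu^{-1/\gamma},\quad\mathbb E\|Z\|^4\lesssim d^2,\quad\mathbb E\|\eta\|^4\lesssim1,\quad\|w\|\le\|w_0\|\lesssim\max\{1,\mu^{\beta-1/2}\}.\tag{A.2}$$
Lemma B.1 then yields
$$\|u_B\|+\|v_B\|=O_{\mathbb P}(\sqrt{d/N}),\qquad\|F_B\|=O_{\mathbb P}(d/\sqrt N).\tag{A.3}$$
These bounds are uniform over blocks with a given left endpoint and length between $cN$ and $N$. Below, all stochastic orders are uniform in $\xi\in[\xi_0,1]$.

Finally,
$$Q-2q_\mu+q_{2\mu}=\sum_j\|Re_j\|^2\lambda_j^{2\beta}\varphi(\mu/\lambda_j),\qquad\varphi(x)=1-\frac2{(1+x)^2}+\frac1{(1+2x)^2}.$$
Since $\varphi(0)=\varphi'(0)=0$, we have $|\varphi(x)|\lesssim\min\{1,x^2\}$. Hence
$$|Q-2q_\mu+q_{2\mu}|\lesssim\|R\|^2\mu^{2\beta}\qquad(\beta\le1).\tag{A.4}$$
For fixed $R$ and $\beta<1$, dominated convergence improves this to $o(\mu^{2\beta})$ as $\mu\to0$.

### A.1 Proof of Theorem 3.3

The example $\mu=N^{-1/(4\beta)}$ satisfies (3.2) because $d^\theta/\mu\lesssim\mu^{-2\beta^*}$. We first treat an arbitrary deterministic $\mu$ satisfying (3.2). Then $2\mu$ satisfies (3.2) too, and
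$$\mu d\to0,\qquad d^{3/2}\lesssim d^{1/2}/\mu=o(\sqrt N).\tag{A.5}$$
The subscripts $1,2$ refer to $B_1[\xi],B_2[\xi]$.

**Step 1: linearization.** By (A.3) and (A.5), $\|A_j^{-1}\|_{\mathcal L}\le2$ with probability tending to one. The difference $u_j-v_j$ is the centered average of $\mu(w_0Z_i)\otimes Z_i$. Since $\beta>1/2$, we have $\|w_0\|\lesssim1$, and Lemma B.1 gives $\|u_j-v_j\|=O_{\mathbb P}(\mu d/\sqrt N)$. Using $A^{-1}=I-FA^{-1}$, we obtain
$$\|u_jA_j^{-1}-v_j\|=O_{\mathbb P}\big(\mu d/\sqrt N+d^{3/2}/N\big)=o_{\mathbb P}(N^{-1/2}).$$
By (A.1),
$$\hat q_\mu-q_\mu=\langle u_1A_1^{-1}+u_2A_2^{-1},w\rangle+\langle u_1A_1^{-1}G^{-1},u_2A_2^{-1}\rangle .$$
Now $\|w\|\lesssim1$, $\|G^{-1}\|_{\mathcal L}\le1/\mu$ and $\mu^{-1}\sqrt{d/N}\to0$. Therefore
$$\hat q_\mu-q_\mu=\langle v_1+v_2,w\rangle+\langle v_1G^{-1},v_2\rangle+o_{\mathbb P}(N^{-1/2}).\tag{A.6}$$

**Step 2: the product term.** We use a Rademacher–Menshov decomposition. Let $L=1+\lfloor\log_2n\rfloor$, and let $\mathcal J$ be the family of intervals $\{(a-1)2^l+1,\dots,a2^l\}$ contained in $\{1,\dots,n\}$. Their total length is at most $Ln$. Every initial segment is a disjoint union of at most $L$ of them.

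For $J\in\mathcal J$, let $s_J$ and $s_J'$ be the sums of $\varepsilon_i\otimes Z_i$ over $J$ and over $N-n+J$. On the space of Hilbert–Schmidt operators define
$$\Xi=\sum_J(s_JG^{-1})\otimes(s_JG^{-1}),\qquad\Xi'=\sum_Js_J'\otimes s_J'.$$
The Cauchy–Schwarz inequality gives, for all $\xi$,
$$\lfloor\xi n\rfloor^4\langle v_1G^{-1},v_2\rangle^2\le L^2\sum_{J,J'}\langle s_JG^{-1},s'_{J'}\rangle^2=L^2\langle\Xi,\Xi'\rangle .$$

Let $\mathcal K$ be the covariance operator of $\varepsilon\otimes Z$. Then $\operatorname{tr}\mathcal K\lesssim d$. With an independent copy $(\varepsilon',Z')$, Lemma B.3 gives
$$\|\mathcal K\|^2=\mathbb E\langle\varepsilon,\varepsilon'\rangle^2\langle Z,Z'\rangle^2\le\|\Sigma_\mu\|^2\lesssim d^{2\theta}.$$
Let $\mathcal G$ denote right multiplication by $G^{-1}$. Lemma B.1, applied to linear functionals of $\varepsilon\otimes Z$, shows that $\mathbb E\Xi\preceq CLn\,\mathcal G\mathcal K\mathcal G$ and $\mathbb E\Xi'\preceq CLn\,\mathcal K$. By Lemma B.2,
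$$\langle\Xi,\Xi'\rangle=O_{\mathbb P}\big(L^2n^2\mu^{-2}\{d^{2\theta}+\rho(m)d^2\}\big).$$
The sequence $\rho$ is non-increasing and summable, so $\rho(m)\lesssim1/m$. By (A.5), $\rho(m)d\to0$, and hence $\rho(m)d^2\lesssim d^{2\theta}$. We conclude that
$$\langle v_1G^{-1},v_2\rangle=O_{\mathbb P}\big(L^2d^\theta/(N\mu)\big)=O_{\mathbb P}(\delta_N/\sqrt N)=o_{\mathbb P}(N^{-1/2}).$$

**Step 3: weak convergence.** In the notation of Lemma B.4, $\langle v_j,w\rangle$ is the average of $\psi_i(c)$ with $c_l=\lambda_l^2/(\lambda_l+\mu)^2$. These variables converge to $\psi_i$ in $L^2$. By Lemma B.1, replacing them by $\psi_i$ costs $o_{\mathbb P}(N^{-1/2})$.

Apply (A.6) with $\mu$ and with $2\mu$. The bias is $o(\mu^{2\beta})=o(N^{-1/2})$, so
$$\hat Q_N[\xi]-Q=\frac1{\lfloor\xi n\rfloor}\sum_{i\in B_1[\xi]\cup B_2[\xi]}\psi_i+o_{\mathbb P}(N^{-1/2}).\tag{A.7}$$
As $m=o(N)$, this implies (3.3). By the invariance principle in Lemma B.1, the process in (3.4) converges to
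$$\tau\{\mathbb B(\xi/2)+\mathbb B(1/2+\xi/2)-\mathbb B(1/2)\}.$$
The process in braces is again a standard Brownian motion.

**Step 4: the data-driven parameter.** The map $\mu\mapsto d_\mu^\theta/\mu$ is continuous and strictly decreasing. Define $\mu^*$ by $d_{\mu^*}^\theta/\mu^*=\sqrt N/(\log N)^3$. Then $(\mu^*)^{2\beta^*}\lesssim(\log N)^3/\sqrt N$. Also $d_\mu\le d_{c\mu}\le d_\mu/c$ for $c\le1$. Hence every sequence of the same order as $\mu^*$ satisfies (3.2).

Along such a sequence, (A.3) gives $\frac23G^{-1}\preceq(\hat\Gamma+\mu I)^{-1}\preceq2G^{-1}$ with probability tending to one. Lemma B.1 gives
$$\operatorname{tr}\hat\Gamma G^{-1}=N^{-1}\textstyle\sum_i\|Z_i\|^2=d-1+o_{\mathbb P}(d).$$
So $\hat d_\mu/d_\mu\in[1/2,3]$ with probability tending to one.

It follows that, with probability tending to one, the inequality in (3.1) holds at $4\mu^*$ and fails at $\mu^*/4$. By monotonicity, $\mu^*/4<\hat\mu<8\mu^*$. This interval contains at most five powers of two. Since (A.7) holds for each of them, it holds for $\hat\mu$. ∎

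### A.2 Proof of Theorem 3.4

Condition (3.5) forces $k\to\infty$ and $2\gamma\beta>\gamma+1$, that is, $\beta>\beta^*$. Take $\mu=\lambda_k$ and put $\bar\beta=\min\{\beta,1\}$. Then
$$d\lesssim k,\qquad d/\mu=o(\sqrt N),\qquad\mu^{2\beta}=o(N^{-1/2}),\qquad d\mu^{2\bar\beta-1}\to0 .$$
In particular $d^2=o(\sqrt N)$. We drop $B$, $\xi$ and $k$ from the notation for operators, and put $U=\operatorname{av}_B\varepsilon_i\otimes X_i=vG^{1/2}$. Then $\hat S_N-S_0\hat\Pi=D\hat\Pi+U\hat\Gamma^\dagger$, so
$$\|\hat S_N-S_0\hat\Pi\|^2-Q=-\|D(I-\hat\Pi)\|^2+2\langle U,D\hat\Gamma^\dagger\rangle+\|U\hat\Gamma^\dagger\|^2 .\tag{A.8}$$

With probability tending to one, $\|F\|\le1/4$ for all $\xi$. On this event $\frac34G\preceq\hat G\preceq\frac54G$, and the min–max principle gives $\hat\lambda_k\in[\mu/2,3\mu/2]$. Comparing eigenvalues of commuting operators, we find
$$I-\hat\Pi\preceq3\mu\hat G^{-1},\qquad\hat\Gamma^\dagger\preceq3\hat G^{-1},\qquad|\hat\Gamma^\dagger-\hat G^{-1}|\preceq3\mu^{1/2}\hat G^{-3/2}.$$
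Put $b_1=\mu\|D\hat G^{-1}\|$ and $b_2=\mu^{-1/2}\|U\hat G^{-1/2}\|$. It follows that
$$\|D(I-\hat\Pi)\|\le3b_1,\qquad\|U\hat\Gamma^\dagger\|\le3b_2,\qquad|\langle U,D(\hat\Gamma^\dagger-\hat G^{-1})\rangle|\le3b_1b_2 .$$
The identity $D\hat G^{-1}=DG^{-1}-w_0FA^{-1}G^{-1/2}$ and (A.3) give
$$b_1=O_{\mathbb P}\big(\mu^{\bar\beta}+\mu^{1/2}d/\sqrt N\big),\qquad b_2=O_{\mathbb P}\big(\sqrt{d/(N\mu)}\big).$$
Hence $b_2^2$ and $b_1b_2$ are $o_{\mathbb P}(N^{-1/2})$. If $\beta\le1$, so is $b_1^2$.

If $\beta>1$, we bound the first term of (A.8) differently. Let $f$ be Lipschitz on the spectra of $\Gamma$ and $\hat\Gamma$. From $\langle(f(\hat\Gamma)-f(\Gamma))e_j,\hat e_i\rangle=(f(\hat\lambda_i)-f(\lambda_j))\langle e_j,\hat e_i\rangle$ we get $\|f(\hat\Gamma)-f(\Gamma)\|\le\operatorname{Lip}(f)\|\hat\Gamma-\Gamma\|$. Taking $f(x)=x^\beta$ gives
$$\|D(I-\hat\Pi)\|\le\|R\|\big(\hat\lambda_k^\beta+\|\hat\Gamma^\beta-\Gamma^\beta\|\big)=O_{\mathbb P}(\mu^\beta+N^{-1/2}).$$
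The square of this bound is again $o_{\mathbb P}(N^{-1/2})$.

It remains to consider
$$\langle U,D\hat G^{-1}\rangle=\langle v,w_0A^{-1}\rangle=\langle v,w_0\rangle+O_{\mathbb P}(d^{3/2}/N).$$
Here $\langle v,w_0\rangle$ is the average of $\psi_i(c)$ with $c_l=\lambda_l/(\lambda_l+\mu)$. By Lemmas B.1 and B.4, (A.8) equals $2\operatorname{av}_B\psi_i+o_{\mathbb P}(N^{-1/2})$, and weak convergence follows from Lemma B.1. The centering can be changed because $0\le Q-\|D\Pi_k\|^2\le\|R\|^2\mu^{2\beta}$. ∎

### A.3 Proof of Theorem 4.1 and of the lower bound in Theorem 4.3

Fix a unit vector $f\in H_2$ and let $\lambda_j=j^{-\gamma}$. We use i.i.d. copies of
$$X=\sum_j\lambda_j^{1/2}\chi_je_j,\qquad\varepsilon=\sigma(X)\,g\,f,$$
where the $\chi_j$ are centered and orthonormal, $\sigma\ge1$, and $g$ is standard normal and independent of $X$.

For $r\in H_1$ let $S_r=f\otimes\Gamma^\beta r$ and $Q(r)=\|\Gamma^\beta r\|^2$, and let $\mathbb P_r$ be the law of the sample. The Kullback–Leibler divergence between $\mathbb P_r$ and $\mathbb P_{r'}$ is at most $N\|r-r'\|^2/2$. So $r\mapsto\mathbb P_r$ is continuous in total variation.

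Fix $\delta\in(0,1]$ and a vector $r_0$ with finitely many nonzero coordinates. We construct priors on points $r_0+h$, where $\|h\|\le\delta$ and $h$ is supported on $J=\{k,\dots,2k-1\}$ with $k\to\infty$. For large $N$ we then have $Q(r_0+h)-Q(r_0)=\|\Gamma^\beta h\|^2$. Let $\Lambda$ be the likelihood ratio of the resulting mixture with respect to $\mathbb P_{r_0}$.

**Step 1: a Gaussian model.** Let the $\chi_j$ be independent standard normal and $\sigma=1$. Put $\omega=4\gamma\beta+2\gamma+1$. For $c>0$ and independent uniform signs $s_j$, take
$$k=\lceil cN^{2/\omega}\rceil,\qquad b^2=\delta^2k^{-1}(2k)^{-\gamma(2\beta+1)},\qquad h=b\sum_{j\in J}s_j\lambda_j^{-\beta-1/2}e_j .$$
Then $\|h\|\le\delta$ and
$$\|\Gamma^\beta h\|^2\ge b^2k^{\gamma+1}\sim2^{-\gamma(2\beta+1)}\delta^2c^{-2\gamma\beta}N^{-4\gamma\beta/\omega}.\tag{A.9}$$

For two sign vectors $s,s'$ let $t=b^2\sum_js_js_j'$ and $y=kb^2$, so that $|t|\le y\to0$. Under $\mathbb P_{r_0}$, the expected product of the two corresponding likelihood ratios is
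$$\Big[\mathbb E\exp\Big(b^2\sum_js_j\chi_j\sum_js_j'\chi_j\Big)\Big]^N=[(1-t-y)(1-t+y)]^{-N/2}\le e^{Nt+2Ny^2}.$$
Here we used $-\log(1-x)\le x+x^2$ for $|x|\le1/2$. Average over the signs, using $\cosh x\le e^{x^2/2}$ and $k/N\to0$. For large $N$ this gives
$$\mathbb E_{r_0}\Lambda^2\le\exp(N^2b^4k/2+2Nk^2b^4)\le\exp(c^{-\omega}).\tag{A.10}$$

This model belongs to $\mathcal P$ whenever $\|r\|\le1$. Take $r_0=0$, $\delta=1$ and $c$ so large that $\exp(c^{-\omega})\le5/4$. The mixture is then within total variation distance $1/4$ of $\mathbb P_0$. Likewise, by Pinsker's inequality, the laws at $r=e_1$ and $r=(1-N^{-1/2}/2)e_1$ are within distance $1/4$, while their values of $Q$ differ by at least $N^{-1/2}/2$.

In both cases, any test between the two hypotheses errs with probability at least $3/8$ under one of them. Together with (A.9), this proves the lower bound in Theorem 4.3.

**Step 2: a model with rare large observations.** Let $p<8$ and $\beta<\beta^*$. Since the classes are nested, we may assume $\beta>1/2$. Choose $a\in(1/2,4/p)$ with $2\gamma\beta<\gamma+a$.

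For each $k\in\{1,2,4,\dots\}$, let $\zeta_k$ equal $\pm k$ with probability $1/(2k^2)$ each, and $0$ otherwise. Let $g_1,g_2,\dots$ be standard normal, with all these variables independent. For $k\le j<2k$ put
$$\chi_j=g_j-\frac1k\sum_{l=k}^{2k-1}g_l+k^{-1/2}\zeta_k,\qquad\text{and let}\quad\sigma^2=1+\sum_kk^a\mathbf 1\{\zeta_k\ne0\}.$$
The $\chi_j$ are orthonormal and $\mathbb E\chi_j^4\le32$. Also $\zeta_k=k^{-1/2}\sum_{j=k}^{2k-1}\chi_j$, so $\sigma$ is a function of $X$. For $q\ge2$, Minkowski's inequality gives
$$\|\sigma^2\|_{L^q}\le1+\sum_{k=1,2,4,\dots}k^{a-2/q},\qquad\big\|\|X\|^2\big\|_{L^q}\lesssim\sum_jj^{-\gamma}(1+j^{1-2/q}).$$
The first bound is finite for some $q>p/2$, and the second for some $q>2$. So the model has the moments claimed in Theorem 4.1(a).

Let $k$ be the smallest power of two with $k^{2\gamma\beta+\gamma+a}\ge N$. Take the point mass at $r_0+h$, where
$$h=bk^{-1/2}\sum_{j\in J}\lambda_j^{-\beta-1/2}e_j,\qquad b^2=\delta^2(2k)^{-\gamma(2\beta+1)}.$$
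Then $\|h\|\le\delta$ and $\langle\Gamma^\beta h,X\rangle=b\zeta_k$. Moreover,
$$\|\Gamma^\beta h\|^2\ge b^2k^\gamma\gtrsim N^{-2\gamma\beta/(2\gamma\beta+\gamma+a)},\tag{A.11}$$
and the exponent $2\gamma\beta/(2\gamma\beta+\gamma+a)$ is less than $1/2$. Since $b^2\zeta_k^2/\sigma^2\le b^2k^{2-a}\le1$,
$$\mathbb E_{r_0}\Lambda^2=[\mathbb E\exp(b^2\zeta_k^2/\sigma^2)]^N\le(1+2b^2k^{-a})^N\le e^2 .\tag{A.12}$$

**Step 3: passing to a fixed slope.** Use the model of Step 1 if $p\ge8$, and that of Step 2 otherwise. For parts (a) and (b), respectively, define
$$T_N(r)=\frac{\sqrt N(\tilde Q_N-Q(r))}{\log N},\qquad T_N(r)=\sqrt N\Big(\tilde Q_N-Q(r)-\frac2N\sum_i\psi_{i,r}\Big).$$
Here $\psi_{i,r}=\langle Y_i-S_rX_i,f\rangle\,V_i(r)$ and $V_i(r)=\sum_j\lambda_j^{\beta-1/2}\langle r,e_j\rangle\chi_{ij}$.

Suppose the assertion is false. Then $T_N(r)\to0$ in $\mathbb P_r$-probability for every $r$. Consequently $H_1$ is the union of the sets
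$$\mathcal R_M=\{r:\ \mathbb P_r(|T_N(r)|>1)\le1/4\text{ for all }N\ge M\}.$$
These sets are closed, because $\mathbb P_r$ is continuous in total variation and $T_N(r)$ is continuous in probability. By Baire's theorem, some $\mathcal R_M$ contains a closed ball of radius $\delta\in(0,1]$ around a vector $r_0$ with finitely many nonzero coordinates.

Take the priors constructed above for this ball. By (A.10) or (A.12) and the Cauchy–Schwarz inequality, $T_N(r_0)\to0$ in probability under the mixture as well. We claim that, uniformly for $r=r_0+h$ in the support of the prior,
$$T_N(r_0)-T_N(r)\ge3-o_{\mathbb P_r}(1).$$

In case (a) this follows from (A.9) or (A.11). In case (b) we have $4\gamma\beta/\omega=1/2$, so (A.9) with small $c$ gives $\sqrt N\|\Gamma^\beta h\|^2\ge3$. Furthermore, under $\mathbb P_r$,
$$\psi_{i,r}-\psi_{i,r_0}=\langle\varepsilon_i,f\rangle V_i(h)-\langle\Gamma^\beta h,X_i\rangle V_i(r_0).$$
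This variable is centered, because $h$ and $r_0$ have disjoint supports. Its variance is $O(\lambda_k^{2\beta-1})$, which tends to zero. The claim follows.

Thus the prior average of $\mathbb P_r(|T_N(r)|>1)$ tends to one. This contradicts the fact that the prior is supported in $\mathcal R_M$. ∎

### A.4 Proof of the upper bound in Theorem 4.3

We may assume $\beta\le1$. All constants below depend only on $K,\beta,\gamma$, so all stochastic orders are uniform over $\mathcal P$. For our choice of $\mu$, and also for $2\mu$,
$$d^3/N^2\to0,\qquad\sqrt d/(N\mu)\lesssim\mu^{2\beta}\lesssim r_N .$$
By Lemma B.5(ii), $\|A_j^{-1}\|_{\mathcal L}\le16$ for $j=1,2,3$ with probability tending to one.

Put $T=\hat D_1G^{-1/2}=w+u_1A_1^{-1}G^{-1}$ and $T'=u_2A_2^{-1}$. By (A.3),
$$\|T\|\le\|w\|+O_{\mathbb P}(\mu^{-1}\sqrt{d/N}),\qquad\|T'\|=O_{\mathbb P}(\sqrt{d/N}).$$
From (A.1) we obtain
$$\hat D_2+(\hat C_4-\hat D_2\hat G_4)\hat G_3^{-1}-D_\mu=\{u_4+T'(F_3-F_4)\}A_3^{-1}G^{-1/2}.$$
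Now use $A_1^{-1}=I-A_1^{-1}F_1$ and $F_3A_3^{-1}=F_3-F_3A_3^{-1}F_3$. This gives
$$\begin{aligned}\check q_\mu-q_\mu={}&\langle u_1,w\rangle-\langle u_1A_1^{-1},wF_1\rangle+\langle TA_3^{-1},u_4\rangle\\&-\langle TA_3^{-1},T'F_4\rangle+\langle T,T'F_3\rangle-\langle TF_3,T'F_3A_3^{-1}\rangle .\end{aligned}$$

The operator $w$ is deterministic, $T$ and $T'$ depend only on blocks 1 and 2, and $TA_3^{-1}$ depends only on blocks 1 to 3. So Lemma B.5(i) applies to every term.

The first two terms are $O_{\mathbb P}(\|w\|(N^{-1/2}+d/N))$. The other four are
$$\|T\|\cdot O_{\mathbb P}\Big(N^{-1/2}+\sqrt{d/N}\,(N^{-1/2}+d/N)\Big)=\|T\|\cdot O_{\mathbb P}(N^{-1/2}),$$
where we used $d^3\lesssim N^2$. Therefore
$$\check q_\mu-q_\mu=O_{\mathbb P}\Big(\frac{\|w\|}{\sqrt N}+\frac{\|w\|d}{N}+\frac{\sqrt d}{N\mu}\Big).$$
By (A.2),
$$\frac{\|w\|}{\sqrt N}\lesssim N^{-1/2}+\Big(\frac{\mu^{2\beta}}{N\mu}\Big)^{1/2}\lesssim r_N,\qquad\frac{\|w\|d}N\lesssim\frac{d}{N\sqrt\mu}\lesssim\frac{\sqrt d}{N\mu}.$$
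Together with (A.4), this completes the proof. ∎

### A.5 Proof of Theorem 5.1

The identities (A.1) use only weak exogeneity. As $\mu\to0$, the variable $\mu\|Z\|^2=\langle\mu G^{-1}X,X\rangle$ tends to zero and is bounded by $\|X\|^2$. Hence $\mathbb E\|Z\|^4=o(\mu^{-2})=o(N)$. Lemma B.1 gives $\|F_B\|=o_{\mathbb P}(1)$ and $\|u_B\|^2=o_{\mathbb P}(N^{-1/2})$.

By (A.1),
$$\hat q_\mu^{\rm pred}=\langle D_\mu\hat G_B,D_\mu\rangle+2\langle u_BG^{1/2},D_\mu\rangle+\langle u_BA_B^{-1},u_B\rangle .$$
The last term is $o_{\mathbb P}(N^{-1/2})$. The first two add up to $q_\mu^{\rm pred}:=\langle D_\mu G,D_\mu\rangle$ plus the centered average of $\|D_\mu X_i\|^2+2\langle\eta_i,D_\mu X_i\rangle$. Since $\|D_\mu-D\|\to0$, these variables converge in $L^2$ to $\|DX_i\|^2+2\langle\varepsilon_i,DX_i\rangle$.

Finally,
$$Q^{\rm pred}-q_\mu^{\rm pred}=\mu\sum_j\|De_j\|^2\frac{\lambda_j}{\lambda_j+\mu}=\mu\|D\|^2+o(\mu).$$
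So $2q_\mu^{\rm pred}-q_{2\mu}^{\rm pred}=Q^{\rm pred}+o(N^{-1/2})$, and the assertion follows from Lemma B.1. ∎

## B Auxiliary results

### B.1 Inequalities for dependent data

**Lemma B.1.** *Let Assumption 3.1(3) hold, and let $f_i=f(X_i,\varepsilon_i)$ be centered and square integrable with values in a separable Hilbert space. Then*
$$\mathbb E\max_{t\le N}\Big\|\sum_{i=1}^tf_i\Big\|^2\le CN\,\mathbb E\|f_1\|^2,$$
*where $C$ depends only on $\sum_h\rho(h)$. If $f$ is real valued, then $N^{-1/2}\sum_{i\le\xi N}f_i$ converges weakly to a Brownian motion with variance $\sum_h\mathbb Ef_0f_h$.*

*Proof.* We use the martingale approximation of Gordin (1969). Let $\mathcal F_i$ be the natural filtration and put $h_i=\sum_{l\ge1}\mathbb E[f_{i+l}|\mathcal F_i]$. Then $\|h_i\|_{L^2}\le\sum_l\rho(l)\|f_1\|_{L^2}$, and the variables $f_i+h_i-h_{i-1}$ are stationary martingale differences. The inequality follows from Doob's inequality and $\max_{t\le N}\|h_t\|^2\le\sum_{t=0}^N\|h_t\|^2$.

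Stationarity and square integrability give $\max_{t\le N}\|h_t\|=o_{\mathbb P}(\sqrt N)$, and mixing implies ergodicity. Stationary ergodic square integrable martingale differences satisfy Donsker's theorem (Billingsley, 1999, Theorem 18.3). This proves the second claim. ∎

**Lemma B.2.** *Let $\Xi,\Xi'$ be random positive semi-definite operators with integrable traces. Suppose that $\Xi$ depends on the data up to time $i$ and $\Xi'$ on the data from time $i+h$ on. Then, for $t\ge1$,*
$$\mathbb P\Big(\langle\Xi,\Xi'\rangle>t^3\big\{\langle\mathbb E\Xi,\mathbb E\Xi'\rangle+\rho(h)\,\mathbb E\operatorname{tr}\Xi\ \mathbb E\operatorname{tr}\Xi'\big\}\Big)\le\frac3t .$$

*Proof.* Let $\Xi_t=\Xi\,\mathbf 1\{\operatorname{tr}\Xi\le t\,\mathbb E\operatorname{tr}\Xi\}$, and define $\Xi_t'$ in the same way. Each differs from the original with probability at most $1/t$. Apply the definition of $\rho$ in each coordinate and then the Cauchy–Schwarz inequality. Since $\|\Xi_t\|\le\operatorname{tr}\Xi_t$, this gives
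$$\mathbb E\langle\Xi_t,\Xi_t'\rangle\le\langle\mathbb E\Xi_t,\mathbb E\Xi_t'\rangle+\rho(h)\,t^2\,\mathbb E\operatorname{tr}\Xi\ \mathbb E\operatorname{tr}\Xi'.$$
By positivity, the first term is at most $\langle\mathbb E\Xi,\mathbb E\Xi'\rangle$. Markov's inequality finishes the proof. ∎

### B.2 The role of the error moments

**Lemma B.3.** *Under Assumption 3.1, the operator $\Sigma_\mu=\mathbb E[\|\varepsilon\|^2Z\otimes Z]$ satisfies $\|\Sigma_\mu\|\lesssim d_\mu^\theta$.*

*Proof.* We may assume $p\le8$, so that $\theta=4/p$. Put $t=d^{4/p}$ and split $\|\varepsilon\|^2=y+z$, where $y=\|\varepsilon\|^2\mathbf 1\{\|\varepsilon\|^2\le t\}$. Then $\mathbb Ey^4\lesssim t^{4-p/2}$ and $\mathbb Ez^2\lesssim t^{2-p/2}$.

Let $(y',Z')$ be an independent copy of $(y,Z)$. Using $2yy'\le y^2+y'^2$ and $\mathbb E\,Z'\otimes Z'\preceq I$, we get
$$\|\mathbb E[yZ\otimes Z]\|^2=\mathbb E\,yy'\langle Z,Z'\rangle^2\le\mathbb E\,y^2\|Z\|^2\lesssim t^{2-p/4}d=t^2 .$$
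For the other part, $\|\mathbb E[zZ\otimes Z]\|\le\mathbb E\,z\|Z\|^2\lesssim t^{1-p/4}d=t$. ∎

**Lemma B.4.** *Let Assumption 3.1 hold with $\beta>\beta^*$. For every sequence $c$ with $|c_j|\le1$, the series*
$$\psi(c)=\sum_jc_j\lambda_j^{-1}\langle X,e_j\rangle\langle\varepsilon,De_j\rangle$$
*converges in $L^2$ and is centered. If $c_j\to1$ for each $j$, then $\psi(c)\to\psi$ in $L^2$.*

*Proof.* For $l\ge0$ let $\mu=2^{-l}\lambda_1$. Consider the part of the series over any set of indices with $\mu/2<\lambda_j\le\mu$. It equals $\langle\varepsilon,TZ\rangle$ with
$$T=\sum c_j\lambda_j^{-1}(\lambda_j+\mu)^{1/2}De_j\otimes e_j,\qquad\|T\|^2\lesssim\mu^{2\beta-1}.$$
By Lemma B.3, its second moment is at most
$$\operatorname{tr}(T\Sigma_\mu T^*)\le\|\Sigma_\mu\|\,\|T\|^2\lesssim\mu^{2\beta-1-\theta/\gamma}\lesssim2^{-2l(\beta-\beta^*)}.$$
The square roots of these bounds are summable in $l$, uniformly in $c$, and each group of indices is finite. Both convergence statements follow. Each term is centered by weak exogeneity. ∎

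### B.3 Bounds under the kurtosis condition

Part (ii) of the next lemma bounds the sample covariance from below in a range where $\|F_B\|$ need not be small. For a related bound under absolute regularity, see Ziemann et al. (2023).

**Lemma B.5.** *Consider a model in $\mathcal P$ and suppose that $d^3/N^2\to0$. Let $B$ be a block of length at least $cN$.*

*(i) Let $T,T'$ be Hilbert–Schmidt operators that are deterministic, or depend only on data observed at least $cN$ steps before $B$. Then*
$$\langle T,u_B\rangle=\|T\|\,O_{\mathbb P}(N^{-1/2}),\qquad\|TF_B\|=\|T\|\,O_{\mathbb P}(\sqrt{d/N}),$$
$$\langle TF_B,T'\rangle=\|T\|\|T'\|\,O_{\mathbb P}(N^{-1/2}+d/N).$$

*(ii) With probability tending to one, $A_B\succeq I/16$.*

*Proof.* (i) By homogeneity we may assume $\|T\|,\|T'\|\le1$. For deterministic $T$, (4.1) and Minkowski's inequality give $\mathbb E\|TZ\|^4\le K$. So for deterministic $T,T'$, Lemma B.1 yields
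$$\mathbb E\langle T,u_B\rangle^2\lesssim\frac{\mathbb E\langle\eta,TZ\rangle^2}N\lesssim\frac1N,\qquad\mathbb E\|TF_B\|^2\lesssim\frac{\mathbb E\|TZ\|^2\|Z\|^2}N\lesssim\frac dN,$$
$$\mathbb E\langle TF_B,T'\rangle^2\lesssim\frac{\mathbb E\langle TZ,T'Z\rangle^2}N\lesssim\frac1N .$$

For random $T,T'$, apply Lemma B.2 with $(\Xi,\Xi')$ equal to
$$(T\otimes T,\ u_B\otimes u_B),\qquad(T^*T,\ F_B^2),\qquad(T^*T'\otimes T^*T',\ F_B\otimes F_B).$$
In each case $\operatorname{tr}\Xi\le1$, and $\langle\mathbb E\Xi,\mathbb E\Xi'\rangle$ obeys the corresponding deterministic bound. The mixing coefficient is $O(1/N)$. So the additional terms have orders $d/N^2$, $d^2/N^2$ and $d^2/N^2$, respectively. Since $d\lesssim N$, the claims follow.

(ii) Let $B'$ and $B''$ consist of the first and last $\lfloor|B|/3\rfloor$ indices of $B$. For large $N$ we have $A_B\succeq\frac14(A_{B'}+A_{B''})$.

Let $P'$ and $P''$ be the spectral projections of $F_{B'}$ and $F_{B''}$ for the interval $(-\infty,-1/2)$. Since $A_{B'}\succeq0$, we have $A_{B'}\succeq\frac12(I-P')$. Also $P'\preceq4F_{B'}^2$, and the same two relations hold for $B''$. By part (i) and (A.3),
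$$\|P'P''\|^2\le4\|P'F_{B''}\|^2=\|P'\|^2\,O_{\mathbb P}(d/N)=O_{\mathbb P}(d^3/N^2)=o_{\mathbb P}(1).$$

Any two orthogonal projections satisfy $\|P'+P''\|_{\mathcal L}\le1+\|P'P''\|_{\mathcal L}$. Indeed, $P'+P''=MM^*$ for the row operator $M=(P',P'')$, and $M^*M$ has diagonal blocks $P',P''$ and off-diagonal blocks $P'P'',P''P'$. Hence, with probability tending to one,
$$A_B\succeq\tfrac18(2I-P'-P'')\succeq I/16 .\qquad∎$$
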